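\documentclass[12pt]{article}
\usepackage[totalwidth=460truept,totalheight=620truept]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}
\newcommand{\PT}{\mathcal{P}_{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE \textbf{Inflationary Spectra of Quantum Gravity}}

\vskip.4truecm

{\LARGE \textbf{at Finite Fakeon Mass}}

\vskip1truecm

\textbf{Abstract}
\end{center}

We compute the scalar and tensor power spectra of $R+R^{2}+C^{2}$ gravity
with a purely virtual spin-2 particle, or fakeon, to the N$^{3}$LL order,
without expanding in the ratio $\xi =m_{\phi }^{2}/m_{\chi }^{2}$ of the
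squared inflaton and fakeon masses. This is one order beyond the known
spectra, in which the scalar NNLL coefficient was given by nine terms of an
asymptotic series in $\xi $. Both sectors reduce exactly to the same system
of two oscillators. We define the projection at finite $\xi $ by the absence
of outgoing fakeon oscillations, and show that the subhorizon energy then
selects a unique vacuum to all orders in the slow-roll coupling. The NNLL
coefficient is a difference of trigamma functions. It reproduces the nine
known terms and changes sign inside the allowed range $0<\xi <16$. The inverse
tensor spectrum equals the Starobinsky one plus $\pi /(8Gm_{\chi }^{2})$, up
to a fourth-order correction that we determine. We also evaluate the effect
of using the half-retarded, half-advanced Green function on the whole time
axis. It adds a term that is exponentially small for a heavy fakeon and
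depends logarithmically on the initial time.

\vfill\eject

\section{Introduction}

A theory with very few parameters has little room to adapt to the data. To
profit from this, one must know what it predicts for every value those
parameters can take.

Quantum gravity with fakeons \cite{LWgrav} is a theory of this kind. It is
based on the renormalizable action $R+R^{2}+C^{2}$ \cite{stelle}, where the
massive spin-2 field is treated as purely virtual. Its primordial spectra
depend on two masses, $m_{\phi }$ for the Starobinsky inflaton \cite{staro}
and $m_{\chi }$ for the fakeon. Anselmi, Bianchi and Piva \cite{ABP} derived
the condition $m_{\chi }>m_{\phi }/4$, so the ratio
$\xi =m_{\phi }^{2}/m_{\chi }^{2}$ lies between 0 and 16. Anselmi organized
the slow-roll expansion as a renormalization-group (RG) flow in a coupling
$\alpha $ \cite{flow}, and obtained the spectra to the
next-to-next-to-leading log (NNLL) order \cite{high}. These results are
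reviewed in \cite{review}.

The scalar spectrum of \cite{high,review} is incomplete at the first order
where it depends on the fakeon. That order contains a function
$F_{\text{s}}(\xi )$ known only through the expansion
\begin{equation}
F_{\text{s}}=1+\frac{\xi }{4}+\frac{\xi ^{2}}{8}+\frac{\xi ^{3}}{8}
+\frac{7\xi ^{4}}{32}+\frac{19\xi ^{5}}{32}+\frac{295\xi ^{6}}{128}
+\frac{1549\xi ^{7}}{128}+\frac{42271\xi ^{8}}{512}+\cO(\xi ^{9}),
\label{nine}
\end{equation}
which is of little use for $1<\xi <16$. The obstacle is that the projected
action is nonlocal unless one expands in $\xi $. The tensor spectrum meets the
same obstacle at the next order, where the Bunch-Davies condition has to be
reconsidered \cite{high}. Since then, the third-order slow-roll corrections
have been obtained for single-field models \cite{N3LO}, and Bianchi and
Gamonal \cite{BG} have included the Weyl-squared term at that order, linearly
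in $\xi $.

In this paper we obtain both spectra to the N$^{3}$LL order for all
$0<\xi <16$. The results are formulas (\ref{PRfinal}) and (\ref{PTfinal}). In
particular,
\begin{equation}
F_{\text{s}}(\xi )=\frac{2}{\xi }\re\left[ \psi ^{\prime }\!\left( \frac{3}{4}
+\frac{i\mu }{2}\right) -\psi ^{\prime }\!\left( \frac{1}{4}+\frac{i\mu }{2}
\right) \right] ,\qquad \mu =\sqrt{\frac{4}{\xi }-\frac{1}{4}},  \label{Fs}
\end{equation}
where $\psi $ is the digamma function. As in \cite{high}, we work at the tree
level and order by order in $\alpha $.

A calculation at finite $\xi $ needs a definition of the projection that does
not rely on the $\xi $ expansion. Ours is that the fakeon has no free
oscillations outside the horizon. This extends to all times the rule by which
the fakeon equations are solved on superhorizon scales in \cite{ABP,high}.
The other natural candidate is to convolve the sources with the symmetric
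Green function of \cite{ABP} over the whole time axis. We show that it has no
limit, order by order, when the initial time is sent to the infinite past. To
the order we work at, the two candidates have the same expansion in powers of
$\xi $, and we give their difference explicitly.

Several ingredients have precedents. The fluctuations of the theory with
ghosts have been studied as coupled second-order systems in \cite{ghosts}. The
form we arrive at is that of quasi-single field inflation \cite{QSFI}, with
the sign of the heavy field's Lagrangian reversed. In that context, the
trigamma combination of (\ref{Fs}) was found by Chen and Wang and by Pi and
Sasaki \cite{CWPS}, as part of the correction due to a physical heavy scalar.
Exact solutions at arbitrary mixing are now known \cite{exact}. Boundary
conditions were used to dispose of higher-derivative ghosts by Hawking and
Hertog and, at future infinity in de Sitter space, by Maldacena \cite{future}.
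Strumia \cite{strumia} has recently discussed the degeneracy between the fakeon
and the inflaton, and found that fakeon signals in the bispectrum depend on
when the evolution starts.

Section \ref{back} collects the background formulas and section \ref{fluct}
reduces the scalar and tensor fluctuations to a common action. Section
\ref{proj} defines the projection and the vacuum. In section \ref{exch} we
evaluate the fakeon exchange, and in section \ref{spectra} the spectra and the
predictions. Section \ref{green} compares the two ways of projecting, and
section \ref{concl} concludes.

\section{Quantum gravity and cosmic RG flow}
\label{back}

We use the conventions of \cite{review}. The action is
\begin{equation}
S=-\frac{1}{16\pi G}\int \dd^{4}x\sqrt{-g}\left( R+\frac{C_{\mu \nu \rho
\sigma }C^{\mu \nu \rho \sigma }}{2m_{\chi }^{2}}\right) +\frac{1}{2}\int
\dd^{4}x\sqrt{-g}\left( \partial _{\mu }\phi \partial ^{\mu }\phi -2V\right) ,
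\label{action}
\end{equation}
with $V=3m_{\phi }^{2}(1-\ee^{\phi \sqrt{16\pi G/3}})^{2}/(32\pi G)$. Let $a$,
$H$ and $\tau <0$ be the scale factor, the Hubble parameter and the conformal
time. For a mode of momentum $k$ we set $\eta =-k\tau $. A prime on a field
means $\dd/\dd\eta $, and $D=\dd/\dd\ln \eta $. We also define
\begin{equation*}
\zeta =\left( 1+\frac{\xi }{2}\right) ^{-1},\qquad \gamma _{M}=\gamma
_{E}+\ln 2,\qquad \zeta _{3}=\sum_{n\geqslant 1}\frac{1}{n^{3}},
\end{equation*}
where $\gamma _{E}$ is Euler's constant. The bound $\xi <16$ says that the
parameter $\mu $ of (\ref{Fs}) is real and nonzero.

The coupling $\alpha =\sqrt{-\dot{H}/(3H^{2})}$ runs according to
\cite{flow,review}
\begin{equation}
D\alpha =\beta _{\alpha }=-2\alpha ^{2}\left[ 1+\frac{5}{6}\alpha
+\frac{25}{9}\alpha ^{2}+\frac{383}{27}\alpha ^{3}+\cO(\alpha ^{4})\right] .
\label{beta}
\end{equation}
We need two more background functions, $\sigma =-aH\tau $ and
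$h=(m_{\phi }a\tau /2)^{2}$. Both tend to one for $\alpha \rightarrow 0$,
where $H\rightarrow m_{\phi }/2$. Their definitions give
$D\ln \sigma =1-\sigma (1-3\alpha ^{2})$ and $D\ln h=2(1-\sigma )$. Solving
with $D=\beta _{\alpha }\partial _{\alpha }$, we find
\begin{align}
\sigma & =1+3\alpha ^{2}+12\alpha ^{3}+91\alpha ^{4}+\frac{2464}{3}\alpha
^{5}+\cO(\alpha ^{6}),  \notag \\
h& =1+3\alpha +\frac{37}{4}\alpha ^{2}+\frac{131}{3}\alpha ^{3}
+\frac{10199}{36}\alpha ^{4}+\cO(\alpha ^{5}).  \label{sh}
\end{align}

The expansion parameter is $\alpha _{k}$, the value of $\alpha $ at $\eta =1$.
Each coefficient of the expansion of $\alpha $, $\sigma $ and $h$ in powers of
$\alpha _{k}$ is a polynomial in $\ln \eta $. The superhorizon limit
$\eta \rightarrow 0$ and the subhorizon limit $\eta \rightarrow \infty $ are
always taken coefficient by coefficient. In estimates, $\tilde{\cO}(\eta ^{n})$
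means $\cO(\eta ^{n})$ up to a power of $\ln \eta $ that depends on the order.

\section{Scalar and tensor fluctuations: a common action}
\label{fluct}

In this section we show that, with no slow-roll approximation, each sector has
an action $\mathcal{N}\int \dd\eta \,L$ with
\begin{equation}
L=\frac{1}{2}\left[ \left( zZ^{\prime }+\frac{2\lambda }{\eta }v\right)
^{2}-z^{2}Z^{2}\right] -\frac{1}{2}\left[ v^{\prime 2}-\left( 1+\frac{Y}{\eta
^{2}}\right) v^{2}\right] .  \label{L}
\end{equation}
Here $Z$ is the physical field, $v$ is the fakeon, $\mathcal{N}$ is a constant
and $z$, $\lambda $, $Y$ are background functions. We treat one real Fourier
component at a time and drop total derivatives.

\subsection{Scalar fluctuations}

In the comoving gauge the scalar perturbations of the metric are $\Phi $, $B$
and the curvature perturbation $\mathcal{R}=\Psi $. Their quadratic Lagrangian
is formula (3.38) of \cite{ABP}. After a partial integration it reads
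\begin{equation*}
\frac{8\pi G}{a^{3}}\mathcal{L}_{\text{s}}=-3(\dot{\Psi}+H\Phi )^{2}+3\alpha
^{2}H^{2}\Phi ^{2}+\frac{k^{2}}{a^{2}}\left[ 2B(\dot{\Psi}+H\Phi )+\Psi
^{2}-2\Psi \Phi \right] -\frac{k^{4}W^{2}}{3a^{4}m_{\chi }^{2}},
\end{equation*}
where $W=\dot{B}-HB+\Phi +\Psi $. We replace the last term by
$3m_{\chi }^{2}X^{2}+2k^{2}XW/a^{2}$, with $X$ an auxiliary field. Then $B$ is
a Lagrange multiplier, which imposes $\dot{\Psi}+H\Phi =\dot{X}+2HX$. Setting
$\Psi =Z+X$, the constraint is solved by $\Phi =2X-\dot{Z}/H$.

What is left of the coefficient of $k^{2}/a^{2}$ is
\begin{equation*}
\Psi ^{2}+2X\Psi -2Z\Phi =Z^{2}+3X^{2}+\frac{2Z\dot{Z}}{H},
\end{equation*}
which becomes $3X^{2}-3\alpha ^{2}Z^{2}$ after a partial integration. Therefore
\begin{equation*}
\frac{8\pi G}{3a^{3}}\mathcal{L}_{\text{s}}=\alpha ^{2}\left[ (\dot{Z}
-2HX)^{2}-\frac{k^{2}}{a^{2}}Z^{2}\right] -(\dot{X}+2HX)^{2}+\left(
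\frac{k^{2}}{a^{2}}+m_{\chi }^{2}\right) X^{2}.
\end{equation*}
Switching to $\eta $ and to $v=\sqrt{h}X/\eta $, and using
$\eta ^{2}a^{\prime \prime }/a=\sigma ^{2}(2-3\alpha ^{2})$, we obtain
(\ref{L}) with
\begin{equation}
\mathcal{N}=\frac{3k^{3}}{\pi Gm_{\phi }^{2}},\qquad z=\frac{\alpha
\sqrt{h}}{\eta },\qquad \lambda =\alpha \sigma ,\qquad Y=\frac{4h}{\xi }
-3\lambda ^{2}.  \label{scal}
\end{equation}

\subsection{Tensor fluctuations}

For one graviton polarization $u$, formula (3.7) of \cite{ABP} is equivalent to
\begin{equation}
S_{\text{t}}=\frac{k^{3}}{2\pi Gm_{\phi }^{2}}\int \dd\eta \left[
\frac{h}{\eta ^{2}}(u^{\prime 2}-u^{2})-\frac{\xi }{4}(u^{\prime \prime
}+u)^{2}\right] .  \label{St}
\end{equation}
Let $Q=u^{\prime \prime }-2u^{\prime }/\eta +u$. Up to a total derivative,
$Q^{2}=(u^{\prime \prime }+u)^{2}+2(u^{\prime 2}-u^{2})/\eta ^{2}$. The
integrand of (\ref{St}) is thus $z^{2}(u^{\prime 2}-u^{2})-\xi Q^{2}/4$, with
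$z^{2}=(h+\xi /2)/\eta ^{2}$.

We replace $-\xi Q^{2}/4$ by $4z^{4}X^{2}/\xi +2z^{2}XQ$ and define
$\lambda =-D\ln (\eta z)$, so that
$z^{2}Q=(z^{2}u^{\prime })^{\prime }+z^{2}u+2\lambda z^{2}u^{\prime }/\eta $.
With $u=Z+X$, the integrand becomes
\begin{equation*}
z^{2}(Z^{\prime 2}-Z^{2})-z^{2}(X^{\prime 2}-X^{2})+\frac{4\lambda }{\eta }
z^{2}X(Z^{\prime }+X^{\prime })+\frac{4}{\xi }z^{4}X^{2}.
\end{equation*}
Finally, we set $v=zX$ and use
$\eta ^{2}z^{\prime \prime }/z=2+3\lambda +\lambda ^{2}-D\lambda $. The result
is (\ref{L}) with
\begin{equation}
\mathcal{N}=\frac{k^{3}}{\pi Gm_{\phi }^{2}},\quad z=\frac{\sqrt{h+\xi /2}}
{\eta },\quad \lambda =3\zeta \alpha ^{2}+\cO(\alpha ^{3}),\quad
Y=\frac{4h}{\xi }+3\lambda -\lambda ^{2}-D\lambda .  \label{tens}
\end{equation}

We will see that $X$ vanishes for $\eta \rightarrow 0$ in both sectors. The
spectra $\PR=k^{3}\langle \Psi ^{2}\rangle /(2\pi ^{2})$ and
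$\PT=8k^{3}\langle u^{2}\rangle /\pi ^{2}$ are then
\begin{equation}
\PR=\frac{Gm_{\phi }^{2}}{6\pi }\langle Z(0)^{2}\rangle _{\text{s}},\qquad
\PT=\frac{8Gm_{\phi }^{2}}{\pi }\langle Z(0)^{2}\rangle _{\text{t}},
\label{norm}
\end{equation}
where the expectation values are computed from (\ref{L}) with $\mathcal{N}=1$.

\section{Fakeon projection and vacuum}
\label{proj}

Define $w=zZ^{\prime }+2\lambda v/\eta $. The $Z$ equation of (\ref{L}) is
$Z=-(zw)^{\prime }/z^{2}$. Using it to eliminate $Z$, we get the equivalent
system
\begin{equation}
w^{\prime \prime }+\left( 1-\frac{U}{\eta ^{2}}\right) w=\frac{2\lambda }
{\eta }v,\qquad v^{\prime \prime }+\left( 1+\frac{Y}{\eta ^{2}}\right)
v=-\frac{2\lambda }{\eta }w,  \label{sys}
\end{equation}
where $U=\eta ^{2}z(1/z)^{\prime \prime }$. In both sectors $U$, $\lambda $
and $Y-4/\xi $ vanish at $\alpha _{k}=0$.

\subsection{Projection}

At $\alpha _{k}=0$ the solutions of (\ref{sys}) are $w=\ee^{\pm i\eta }$ and
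$v=\sqrt{\eta }J_{\pm i\mu }(\eta )$. At every further order we solve the same
equations, with sources made of lower-order solutions times powers of $\eta $
and $\ln \eta $. The only finite singular point is $\eta =0$, and it is
regular. Hence every solution is, order by order, the sum of two parts:

--- a series in nonnegative integer powers of $\eta $, convergent for all
$\eta >0$, whose coefficients are polynomials in $\ln \eta $ of bounded degree;

--- series of the same type multiplied by $\eta ^{1/2\pm i\mu }$.

Each part solves (\ref{sys}) separately. The second one is the free
oscillation of the massive field after horizon exit. \emph{We define the
projected solutions as those in which it is absent.} They form a real
two-dimensional space.

To see the relation with \cite{ABP,high}, write
$w=\sum \eta ^{n}w_{n}(\ln \eta )$ and $v=\sum \eta ^{n}v_{n}(\ln \eta )$. The
fakeon equation becomes
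\begin{equation}
\left[ (n+D)(n+D-1)+Y\right] v_{n}=-v_{n-2}-2\lambda w_{n-1}.  \label{rec}
\end{equation}
Since $n(n-1)+4/\xi >0$, the operator on the left is invertible on polynomials
in $\ln \eta $, order by order. No term of the source sits on the fakeon pole,
and $v$ is determined by $w$. This algebraic inversion is how the fakeon is
eliminated on superhorizon scales in formulas (3.33) of \cite{ABP} and (4.28)
of \cite{high}. Expanding the inverse operators in powers of $\xi $ gives the
heavy-fakeon expansion, so our definition sums that expansion for each power
of $\eta $.

Every solution has $v=\tilde{\cO}(\eta ^{1/2})$ and $w=\tilde{\cO}(1)$ for
small $\eta $. It follows that $X=\tilde{\cO}(\eta ^{3/2})$ and
$Z^{\prime }=(w-2\lambda v/\eta )/z=\tilde{\cO}(\eta ^{1/2})$. Thus $X$
vanishes and $Z$ has a finite limit, as assumed in (\ref{norm}). For projected
solutions, (\ref{rec}) gives $v_{0}=0$, so $v=\tilde{\cO}(\eta )$.

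\subsection{Vacuum}

Let $p$ and $q$ solve the first and second equations (\ref{sys}) with
vanishing right-hand sides, keeping the full $U$ and $Y$, and let both behave
as $\ee^{i\eta }$ for large $\eta $. The function
$Z_{0}=-(zp)^{\prime }/z^{2}$ is the Bunch-Davies mode of the unmixed
Lagrangian $z^{2}(Z^{\prime 2}-Z^{2})/2$. We introduce complex amplitudes
$b(\eta )$ and $f(\eta )$ by
\begin{equation*}
\sqrt{2}\,(w,w^{\prime })=b\,(p,p^{\prime })+\text{c.c.},\qquad \sqrt{2}\,
(v,v^{\prime })=f\,(q,q^{\prime })+\text{c.c.},
\end{equation*}
so that $\sqrt{2}Z=bZ_{0}+\bar{b}\bar{Z}_{0}$. The Wronskians
$p^{\prime }\bar{p}-p\bar{p}^{\prime }$ and
$q^{\prime }\bar{q}-q\bar{q}^{\prime }$ equal $2i$, so (\ref{sys}) becomes
\begin{equation}
b^{\prime }=-ig\bar{p}\,(fq+\bar{f}\bar{q}),\qquad f^{\prime }=ig\bar{q}\,
(bp+\bar{b}\bar{p}),\qquad g\equiv \frac{\lambda }{\eta }.  \label{bf}
\end{equation}
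The coefficients are $\tilde{\cO}(\eta ^{-1/2})$ near the origin, so $b$ and
$f$ have limits there, which label the solutions. The estimate
$v=\tilde{\cO}(\eta )$ shows that the projected solutions are those with
\begin{equation}
f(0)=0.  \label{f0}
\end{equation}
They are labeled by $b_{0}=b(0)$. The conserved symplectic form of (\ref{L})
is that of the oscillator $b$ minus that of the oscillator $f$. Evaluating it
at $\eta =0$, we see that the projected system is a single canonical
oscillator, $[b_{0},b_{0}^{\dagger }]=1$, with positive norm.

For the vacuum we use the standard characterization of the Bunch-Davies state
as the state of lowest energy in the subhorizon limit. We must check that this
energy exists, because $b$ and $f$ do not have limits for
$\eta \rightarrow \infty $. Indeed, the two fields become degenerate there,
and the terms $g\bar{p}q\simeq \lambda /\eta $ of (\ref{bf}) generate powers
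of $\ln \eta $.

The Hamiltonian of (\ref{L}) is
\begin{equation*}
\frac{w^{2}+z^{2}Z^{2}}{2}-\frac{2\lambda }{\eta }vw-\frac{1}{2}\left[
v^{\prime 2}+\left( 1+\frac{Y}{\eta ^{2}}\right) v^{2}\right]
=|b|^{2}-|f|^{2}+\tilde{\cO}(\eta ^{-1}).
\end{equation*}
In this combination the resonant terms cancel, since (\ref{bf}) gives
\begin{equation}
\left( |b|^{2}-|f|^{2}\right) ^{\prime }=-4\im(g\,pq\,bf).  \label{flux}
\end{equation}
For large $\eta $ we have $pq=\ee^{2i\eta }+\tilde{\cO}(\eta ^{-1})$. Iterating
(\ref{bf}) shows that $gbf=\tilde{\cO}(\eta ^{-1})$ and
$(gbf)^{\prime }=\tilde{\cO}(\eta ^{-2})$. One partial integration then proves
that the integral of (\ref{flux}) converges at infinity. Hence the subhorizon
energy of a projected solution,
\begin{equation}
\mathcal{E}=|b_{0}|^{2}-4\im\int_{0}^{\infty }\dd\eta \,g\,pq\,bf,
\label{E}
\end{equation}
is finite to all orders in $\alpha _{k}$, for every allowed $\xi $. It is a
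quadratic form that starts with $|b_{0}|^{2}$, so it has a unique perturbative
ground state. This is our vacuum.

\subsection{Two-point function}

To the first order in $g$, equations (\ref{bf}) and (\ref{f0}) give $b=b_{0}$
and $f=i\int_{0}^{\eta }g\bar{q}\,(b_{0}p+\bar{b}_{0}\bar{p})$. Moreover,
$\mathcal{E}$ is even in $g$, by the symmetry $g\rightarrow -g$,
$f\rightarrow -f$. Thus
\begin{equation}
\mathcal{E}=(1-2|A|^{2})|b_{0}|^{2}-4\re(Mb_{0}^{2})+\cO(\lambda ^{4}),
\label{E2}
\end{equation}
where
\begin{equation}
A=\int_{0}^{\infty }\dd\eta \,gpq,\qquad M=\int_{0}^{\infty }\dd\eta \,
(gpq)(\eta )\int_{0}^{\eta }\dd\eta _{1}\,(gp\bar{q})(\eta _{1}).  \label{AM}
\end{equation}

Let $\theta $ be the phase of $Z_{0}(0)$ and write
$\ee^{i\theta }b_{0}=(x_{1}+ix_{2})/\sqrt{2}$. Then $x_{1}$ and $x_{2}$ are
canonically conjugate and $Z(0)=|Z_{0}(0)|x_{1}$. The ground state of
$\mathcal{E}=e_{ij}x_{i}x_{j}/2$ has
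$2\langle x_{1}^{2}\rangle =e_{22}/\sqrt{\det e}$. Reading $e_{ij}$ from
(\ref{E2}), we obtain
\begin{equation}
2\langle Z(0)^{2}\rangle =|Z_{0}(0)|^{2}\left[ 1+\Delta +\cO(\lambda ^{4})
\right] ,\qquad \Delta =4\re(\ee^{-2i\theta }M).  \label{master}
\end{equation}
The term $|A|^{2}$ merely rescales the energy and drops out. For a physical
heavy field, the corresponding term describes the production of real quanta
and does contribute to the spectrum \cite{CWPS}.

\section{Fakeon exchange}
\label{exch}

We need $\Delta $ to order $\alpha _{k}^{3}$ for the scalars and
$\alpha _{k}^{4}$ for the tensors. By (\ref{beta}), (\ref{sh}) and
(\ref{scal}), the scalar background functions are
\begin{equation}
z\propto \eta ^{-1-s},\qquad \lambda =\lambda _{k}\eta ^{-s},\qquad
Y=\frac{4}{\xi }(1+3\alpha _{k})\equiv \mu _{k}^{2}+\frac{1}{4},
\label{power}
\end{equation}
with $s=2\alpha _{k}$ and $\lambda _{k}=\alpha _{k}$, up to relative
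corrections $\cO(\alpha _{k}^{2})$. For the tensors it is enough to take $s=0$,
$\lambda _{k}=3\zeta \alpha _{k}^{2}$ and $\mu _{k}=\mu $.

\subsection{Evaluation of the integral}

With $x=-i\eta $, the modes of the background (\ref{power}) are
\begin{equation}
p=\sqrt{\frac{2x}{\pi }}K_{1/2+s}(x),\qquad q=\sqrt{\frac{2x}{\pi }}K_{i\mu
_{k}}(x),\qquad zZ_{0}=-i\sqrt{\frac{2x}{\pi }}K_{3/2+s}(x),  \label{modes}
\end{equation}
whence $\theta =\pi s/2$. For large $\eta $ in the first quadrant, $pq$ behaves
as $\ee^{2i\eta }$ and the analytic continuation of $p\bar{q}$ is bounded. We
can therefore rotate the integrals (\ref{AM}) to real positive $x$. The formula
$K_{\nu }(\ee^{i\pi }x)=\ee^{-i\pi \nu }K_{\nu }(x)-i\pi I_{\nu }(x)$,
averaged over $\nu =\pm i\mu _{k}$, shows that $\bar{q}$ continues to
$\sqrt{2\pi x}\re I_{i\mu _{k}}(x)+i\cosh (\pi \mu _{k})\,q$. Each factor
$g\,\dd\eta $ gives a phase $\ee^{-i\pi s/2}$. Collecting the phases, we find
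\begin{equation}
\frac{\Delta }{\lambda _{k}^{2}}=4\cos (2\pi s)\re\mathcal{M}(i\mu _{k})
+2\sin (2\pi s)\cosh (\pi \mu _{k})\mathcal{A}(\mu _{k})^{2},  \label{Dexact}
\end{equation}
where, with $j(x)=x^{-s}K_{1/2+s}(x)$,
\begin{equation*}
\mathcal{A}(\rho )=\frac{2}{\pi }\int_{0}^{\infty }\dd x\,j(x)K_{i\rho }(x),
\qquad \mathcal{M}(\nu )=\frac{4}{\pi }\int_{0}^{\infty }\dd x\,j(x)K_{\nu }
(x)\int_{0}^{x}\dd y\,j(y)I_{\nu }(y).
\end{equation*}
The function $\mathcal{M}$ is analytic for $\re\nu >2s-1/2$, so we may compute
it for $\re\nu >0$ and then set $\nu =i\mu _{k}$.

We use two classical formulas \cite{tables}. The first one is
\begin{equation}
\int_{0}^{\infty }\dd x\,x^{t-1}K_{\nu _{1}}(x)K_{\nu _{2}}(x)=\frac{2^{t-3}}
{\Gamma (t)}\prod_{\pm ,\pm }\Gamma \left( \frac{t\pm \nu _{1}\pm \nu _{2}}
{2}\right) ,  \label{WS}
\end{equation}
valid for $t>|\re\nu _{1}|+|\re\nu _{2}|$. The second one is the
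Kontorovich-Lebedev representation, valid for $y<x$ and $\re\nu >0$,
\begin{equation*}
K_{\nu }(x)I_{\nu }(y)=\frac{2}{\pi ^{2}}\int_{0}^{\infty }\dd\rho \,
\frac{\rho \sinh \pi \rho }{\rho ^{2}+\nu ^{2}}K_{i\rho }(x)K_{i\rho }(y).
\end{equation*}
They give
\begin{equation}
\mathcal{M}(\nu )=\frac{1}{\pi }\int_{0}^{\infty }\dd\rho \,\frac{\rho \sinh
\pi \rho }{\rho ^{2}+\nu ^{2}}\mathcal{A}(\rho )^{2},\qquad \mathcal{A}(\rho )
=\frac{\left\vert \Gamma \left( \frac{3}{4}+\frac{i\rho }{2}\right) \Gamma
\left( \frac{1}{4}-s+\frac{i\rho }{2}\right) \right\vert ^{2}}{2^{1+s}\pi
\,\Gamma (1-s)}.  \label{KL}
\end{equation}
To the first order in $s$,
\begin{equation*}
\mathcal{A}(\rho )=\frac{\pi \left[ 1-s\,T(\rho )\right] }{\cosh \pi \rho },
\qquad T(\rho )=\gamma _{M}+\psi \left( \frac{1}{4}+\frac{i\rho }{2}\right)
+\psi \left( \frac{1}{4}-\frac{i\rho }{2}\right) ,
\end{equation*}
and so
\begin{equation*}
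\mathcal{M}(\nu )=\frac{\pi }{2}\int_{-\infty }^{\infty }\dd\rho \,
\frac{\sinh \pi \rho }{\cosh ^{2}\pi \rho }\,\frac{1-2s\,T(\rho )}{\rho +i\nu }
+\cO(s^{2}).
\end{equation*}

We shift the contour upwards through the lines $\im\rho =n$, on which the
integral is $\cO(n^{-1}\ln n)$. Near the poles we write
$\rho =i(n+1/2+\epsilon )$ and $N_{n}=n+1/2+\nu $. Then
\begin{equation*}
\mathcal{M}(\nu )=\sum_{n\geqslant 0}(-1)^{n}\mathop{\mathrm{Res}}_{\epsilon
=0}\left[ \left( \frac{\pi ^{2}}{6}-\frac{1}{\epsilon ^{2}}\right)
\frac{1-2s\,T}{N_{n}+\epsilon }\right] +\cO(s^{2}).
\end{equation*}
The reflection and duplication formulas of $\psi $ give
\begin{equation*}
T=2\mathrm{H}_{n}-\gamma _{M}+2\epsilon \,\psi ^{\prime }(n+1)+\pi \cot
\frac{\pi (n+\epsilon )}{2}+\cO(\epsilon ^{2}),
\end{equation*}
where $\mathrm{H}_{n}=1+1/2+\cdots +1/n$ and $\mathrm{H}_{0}=0$. To this
accuracy, the cotangent term is $2/\epsilon -\pi ^{2}\epsilon /6$ for even $n$
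and $-\pi ^{2}\epsilon /2$ for odd $n$. Taking the residues, we get, up to
$\cO(s^{2})$,
\begin{equation*}
\mathcal{M}(\nu )=\sum_{n\geqslant 0}(-1)^{n}\left[ \frac{1+2s(\gamma _{M}
-2\mathrm{H}_{n})}{N_{n}^{2}}+s\,\frac{4\psi ^{\prime }(n+1)-\pi ^{2}}{N_{n}}
\right] +2s\sum_{n\geqslant 0}\frac{1+(-1)^{n}}{N_{n}^{3}}.
\end{equation*}

We insert this into (\ref{Dexact}). We use
$\re\sum (-1)^{n}/(n+1/2+i\mu )=\pi /(2\cosh \pi \mu )$, and note that
replacing $\mu $ by $\mu _{k}$ amounts to replacing $\xi $ by
$\xi (1-3\alpha _{k})$. The outcome is
\begin{equation}
\Delta _{\text{s}}=F_{2}\,\alpha _{k}^{2}+(4\gamma _{M}F_{2}+F_{3})\,\alpha
_{k}^{3}+\cO(\alpha _{k}^{4}),\qquad \Delta _{\text{t}}=9\zeta ^{2}F_{2}\,
\alpha _{k}^{4}+\cO(\alpha _{k}^{5}),  \label{Deltas}
\end{equation}
where, now with $N_{n}=n+1/2+i\mu $,
\begin{align}
F_{2}(\xi )& =4\re\sum_{n\geqslant 0}\frac{(-1)^{n}}{N_{n}^{2}}=\re\left[
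\psi ^{\prime }\!\left( \frac{1}{4}+\frac{i\mu }{2}\right) -\psi ^{\prime }\!
\left( \frac{3}{4}+\frac{i\mu }{2}\right) \right] ,  \label{F2} \\
F_{3}(\xi )& =\frac{4\pi ^{3}}{\cosh \pi \mu }-3\xi \frac{\dd F_{2}}{\dd\xi }
\notag \\
& \quad +16\re\sum_{n\geqslant 0}\left[ \frac{1+(-1)^{n}}{N_{n}^{3}}
+2(-1)^{n}\left( \frac{\psi ^{\prime }(n+1)}{N_{n}}-\frac{\mathrm{H}_{n}}
{N_{n}^{2}}\right) \right] .  \label{F3}
\end{align}
Both series converge absolutely for every allowed $\xi $.

\subsection{Heavy fakeon}

In the notation of \cite{high,review} the NNLL fakeon term is
$-\xi F_{\text{s}}\alpha _{k}^{2}/2$, so $F_{\text{s}}=-2F_{2}/\xi $, which is
(\ref{Fs}). To expand it, we write
$N_{n}^{-2}=\int_{0}^{\infty }t\,\ee^{-N_{n}t}\dd t$, sum over $n$ and
integrate by parts repeatedly:
\begin{equation*}
F_{2}=2\int_{0}^{\infty }\dd t\,\frac{t\cos \mu t}{\cosh (t/2)}\sim
-2\sum_{j\geqslant 0}\frac{(2j+1)|E_{2j}|}{4^{j}\mu ^{2j+2}}.
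\end{equation*}
Here $|E_{2j}|=1,1,5,61,1385,\ldots $ are the Euler numbers. Substituting
$\mu ^{2}=4/\xi -1/4$, we find
\begin{equation}
F_{\text{s}}\sim \sum_{n\geqslant 0}g_{n}\left( \frac{\xi }{4}\right) ^{n},
\qquad g_{n}=\frac{1}{4^{n}}\sum_{j=0}^{n}\binom{n}{j}(2j+1)|E_{2j}|.
\label{geno}
\end{equation}
The values $g_{0},\ldots ,g_{9}$ are
\begin{equation*}
1,\ 1,\ 2,\ 8,\ 56,\ 608,\ 9440,\ 198272,\ 5410688,\ 186043904,
\end{equation*}
which are the median Genocchi numbers \cite{genocchi}. The first nine
reproduce all the coefficients of (\ref{nine}), obtained in \cite{high} with
different variables and a different method. The next term is
$363367\,\xi ^{9}/512$. Since $|E_{2n}|$ grows factorially, the series
(\ref{geno}) diverges for every $\xi \neq 0$, as the first terms had suggested
\cite{high}.

The expansion of $F_{3}$ follows from (\ref{KL}), which gives
$\re\mathcal{M}(i\mu _{k})\sim -\sum m_{n}/Y^{n+1}$ with
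\begin{equation*}
m_{n}=\frac{1}{\pi }\int_{0}^{\infty }\dd\rho \,\rho \sinh (\pi \rho )\,
\mathcal{A}(\rho )^{2}\left( \rho ^{2}+\frac{1}{4}\right) ^{n}.
\end{equation*}
These moments are given by Wilson's integral \cite{wilson},
\begin{equation*}
\frac{1}{2\pi }\int_{0}^{\infty }\dd y\left\vert \frac{\prod_{l=1}^{4}\Gamma
(a_{l}+iy)}{\Gamma (2iy)}\right\vert ^{2}=\frac{\prod_{l<l^{\prime }}\Gamma
(a_{l}+a_{l^{\prime }})}{\Gamma (a_{1}+a_{2}+a_{3}+a_{4})},\qquad a_{l}>0,
\end{equation*}
at $(a_{l})=(3/4,3/4,1/4-s,1/4-s)$ and its integer shifts. To the first order
in $s$ we get $m_{0}=1/2+(1+\gamma _{M})s$, $m_{1}/m_{0}=1-3s$ and
$m_{2}/m_{0}=2-34s/3$, whence
\begin{equation}
F_{3}=-\frac{\xi }{2}+\xi ^{2}+\frac{49}{48}\xi ^{3}+\cO(\xi ^{4}).
\label{F3exp}
\end{equation}

\section{Spectra and predictions}
\label{spectra}

\subsection{The unmixed factor}

It remains to compute $|Z_{0}(0)|^{2}$ in (\ref{master}). This is a
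single-field problem, whose third-order solution is known \cite{N3LO} (see
also \cite{stewart}). We derive it briefly in the form we need.

Write $z=\ee^{\ell }/\eta $, and let $\ell _{n}$ be the value of $D^{n}\ell $
at $\eta =1$. If $\ell =\ell _{0}-s\ln \eta $, formula (\ref{modes}) gives
\begin{equation}
|Z_{0}(0)|=\ee^{-\ell _{0}}\,2^{s}\,\frac{\Gamma (3/2+s)}{\Gamma (3/2)}.
\label{pl}
\end{equation}
Now we vary $\ell $ around this case. The quantity
$\varrho =z^{2}Z_{0}^{\prime }/Z_{0}$ satisfies $\im\varrho =|Z_{0}|^{-2}$ and
$\varrho ^{\prime }=-z^{2}-\varrho ^{2}/z^{2}$. Its variation therefore obeys
$(Z_{0}^{2}\delta \varrho )^{\prime }=2z^{2}(Z_{0}^{\prime 2}-Z_{0}^{2})\delta
\ell $, and the Bunch-Davies condition makes $Z_{0}^{2}\delta \varrho $ vanish
at $\eta =i\infty $. For $\delta \ell =\varepsilon \eta ^{\omega }$ we obtain
\begin{align}
\frac{\partial \ln |Z_{0}(0)|^{2}}{\partial \varepsilon }& =\frac{4}{\pi }\cos
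\left( \frac{\pi \omega }{2}-\pi s\right) \int_{0}^{\infty }\dd x\,x^{1+\omega }
\left( K_{1/2+s}^{2}+K_{3/2+s}^{2}\right)  \notag \\
& =-2^{1+\omega }\,\frac{\Gamma (1+\omega /2)^{2}}{\Gamma (1+\omega )}\,
\frac{\Gamma (3/2+s+\omega /2)}{\Gamma (3/2+s-\omega /2)},  \label{kernel}
\end{align}
having used (\ref{WS}) and the reflection formula. The integral converges for
$\omega >1+2s$. The result extends analytically to $\omega >-2$, because the
time-dependent part of $\delta Z_{0}$ vanishes at the origin like
$\eta ^{2+\omega }$ or $\eta ^{2}$.

The derivatives of (\ref{kernel}) at $\omega =0$ give the response to
$\delta \ell \propto \ln ^{n}\eta $. Together with (\ref{pl}), at
$s=-\ell _{1}$, they determine all the terms with up to three derivatives $D$:
\begin{align}
\ln |Z_{0}(0)|^{2}& =-2(\ell _{0}+\kappa _{1}\ell _{1}+\kappa _{2}\ell
_{2}+\kappa _{3}\ell _{3})  \notag \\
& \quad +\left( \frac{\pi ^{2}}{2}-4\right) \ell _{1}(\ell _{1}+2\kappa
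_{1}\ell _{2})+\frac{14\zeta _{3}-16}{3}\ell _{1}^{3}+\cdots ,  \label{single}
\end{align}
where
\begin{equation*}
\kappa _{1}=2-\gamma _{M},\qquad \kappa _{2}=\frac{\kappa _{1}^{2}}{2}
-\frac{\pi ^{2}}{24},\qquad \kappa _{3}=\frac{\kappa _{1}^{3}}{6}-\frac{\pi
^{2}\kappa _{1}}{24}+\frac{2-\zeta _{3}}{3}.
\end{equation*}
The omitted terms have at least four derivatives. They are
$\cO(\alpha _{k}^{4})$ for the scalars and $\cO(\alpha _{k}^{5})$ for the
tensors.

\subsection{Spectra}

For the scalars, $\ell =\ln (\alpha \sqrt{h})$. Formulas (\ref{beta}) and
(\ref{sh}) give, up to $\cO(\alpha _{k}^{4})$,
\begin{gather*}
\ell _{0}=\ln \alpha _{k}+\frac{3}{2}\alpha _{k}+\frac{19}{8}\alpha _{k}^{2}
+\frac{299}{24}\alpha _{k}^{3},\qquad \ell _{1}=-2\alpha _{k}-\frac{14}{3}
\alpha _{k}^{2}-\frac{158}{9}\alpha _{k}^{3}, \\
\ell _{2}=4\alpha _{k}^{2}+22\alpha _{k}^{3},\qquad \ell _{3}=-16\alpha
_{k}^{3}.
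\end{gather*}
Combining (\ref{norm}), (\ref{master}), (\ref{Deltas}) and (\ref{single}), we
obtain the N$^{3}$LL scalar spectrum
\begin{align}
\ln \frac{12\pi \alpha _{k}^{2}\PR}{Gm_{\phi }^{2}}& =(5-4\gamma _{M})\alpha
_{k}+\left( \frac{7\pi ^{2}}{3}-\frac{217}{12}+\frac{20}{3}\gamma _{M}
-4\gamma _{M}^{2}+F_{2}\right) \alpha _{k}^{2}  \notag \\
& \quad +\left[ \frac{4223}{36}-\frac{15\pi ^{2}}{2}-48\zeta _{3}+\left(
\frac{28\pi ^{2}}{3}-\frac{676}{9}+4F_{2}\right) \gamma _{M}\right.  \notag \\
& \qquad \quad \left. +10\gamma _{M}^{2}-\frac{16}{3}\gamma _{M}^{3}+F_{3}
\right] \alpha _{k}^{3}+\cO(\alpha _{k}^{4}).  \label{PRfinal}
\end{align}

For the tensors, $\ee^{2\ell }=h+\xi /2$. Exponentiating (\ref{single}), we get
\begin{equation*}
|Z_{0}(0)|^{-2}=\frac{\xi }{2}+h+\kappa _{1}Dh+\kappa _{2}D^{2}h+\kappa
_{3}D^{3}h+\left( 1-\frac{\pi ^{2}}{12}\right) \zeta \,(Dh)^{2}+\cO(\alpha
_{k}^{5}),
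\end{equation*}
evaluated at $\eta =1$, where to the same accuracy
\begin{equation*}
Dh=-6\alpha _{k}^{2}-42\alpha _{k}^{3}-\frac{619}{2}\alpha _{k}^{4},\qquad
D^{2}h=24\alpha _{k}^{3}+272\alpha _{k}^{4},\qquad D^{3}h=-144\alpha _{k}^{4}.
\end{equation*}
Dividing by $1+\Delta _{\text{t}}$, we obtain the N$^{3}$LL tensor spectrum
\begin{align}
\frac{4Gm_{\phi }^{2}}{\pi \PT}& =1+\frac{\xi }{2}+3\alpha _{k}+\left( 6\gamma
_{M}-\frac{11}{4}\right) \alpha _{k}^{2}+\left( \frac{23}{3}-\pi ^{2}-6\gamma
_{M}+12\gamma _{M}^{2}\right) \alpha _{k}^{3}  \notag \\
& \quad +\left[ 48\zeta _{3}+\frac{2\pi ^{2}}{3}-\frac{2869}{36}+\left(
\frac{107}{2}-6\pi ^{2}\right) \gamma _{M}-8\gamma _{M}^{2}+24\gamma
_{M}^{3}\right] \alpha _{k}^{4}  \notag \\
& \quad +3\zeta \left( 12-\pi ^{2}-3F_{2}\right) \alpha _{k}^{4}+\cO(\alpha
_{k}^{5}).  \label{PTfinal}
\end{align}

If we drop the last order, (\ref{PRfinal}) and (\ref{PTfinal}) return the NNLL
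spectra of \cite{high,review}. Formula (\ref{PTfinal}) also explains the
rational dependence on $\xi $ found there in the tensor spectrum. Through order
$\alpha _{k}^{3}$ it amounts to
\begin{equation}
\frac{1}{\PT}=\left. \frac{1}{\PT}\right\vert _{\xi =0}+\frac{\pi }
{8Gm_{\chi }^{2}}.  \label{inverse}
\end{equation}
The last line of (\ref{PTfinal}) gives the first violation of this rule.

\subsection{Predictions}

The tilts are $n_{\mathcal{R}}-1=\dd\ln \PR/\dd\ln k$ and
$n_{T}=\dd\ln \PT/\dd\ln k$, with
$\dd\alpha _{k}/\dd\ln k=-\beta _{\alpha }(\alpha _{k})$. One can check on
(\ref{PRfinal}) and (\ref{PTfinal}) that a formal derivative of the spectra
with respect to $\gamma _{M}$ equals their derivative with respect to $\ln k$.
We can thus set $\gamma _{M}$ to zero, provided we replace $\alpha _{k}$ by the
value $\bar{\alpha}$ of the running coupling at $\eta =\ee^{-\gamma _{M}}$. The
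scalar tilt is then
\begin{align}
n_{\mathcal{R}}-1& =-4\bar{\alpha}+\frac{20}{3}\bar{\alpha}^{2}+\left(
\frac{28\pi ^{2}}{3}-\frac{676}{9}+4F_{2}\right) \bar{\alpha}^{3}  \notag \\
& \quad +\left( \frac{16594}{27}-\frac{335\pi ^{2}}{9}-288\zeta _{3}
+\frac{10}{3}F_{2}+6F_{3}\right) \bar{\alpha}^{4}+\cO(\bar{\alpha}^{5}).
\label{ns}
\end{align}
With $r=\PT/\PR$ we have $-n_{T}/r=\PR\,\dd\PT^{-1}/\dd\ln k$, which gives the
corrections to the consistency relation $r\simeq -8n_{T}$:
\begin{align}
\ln \left( -\frac{8n_{T}}{r}\right) & =4\bar{\alpha}+\left( \frac{4\pi
^{2}-29}{3}+F_{2}\right) \bar{\alpha}^{2}  \notag \\
& \quad +\left[ \frac{316-76\pi ^{2}}{9}+16\zeta _{3}+F_{3}+4\zeta (12-\pi
^{2}-3F_{2})\right] \bar{\alpha}^{3}+\cO(\bar{\alpha}^{4}).  \label{cons}
\end{align}
The first line of (\ref{ns}) and the first line of (\ref{cons}) agree with
\cite{review}.

The central Planck value $n_{\mathcal{R}}=0.9649$ \cite{planck} corresponds to
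$\bar{\alpha}\simeq 0.0089$. It gives $1000r\simeq 3.55$ for
$\xi \rightarrow 0$ and $1000r\simeq 0.404$ for $\xi \rightarrow 16$, so the
window of \cite{ABP,review} is stable under the new corrections.

The effect of the fakeon on the scalar spectrum, instead, differs from what the
series (\ref{nine}) suggests. For small $\xi $ we have $F_{2}\simeq -\xi /2$,
and the fakeon lowers $\PR$. At the other end of the range,
\begin{equation*}
F_{2}(16)=16\sum_{n\geqslant 0}\frac{(-1)^{n}}{(2n+1)^{2}}\simeq 14.66,\qquad
F_{3}(16)\simeq 345,
\end{equation*}
so the fakeon raises it. In particular, $F_{\text{s}}$ becomes negative,
although all the coefficients of its expansion are positive. Near $\xi =16$ the
two relative corrections are $F_{2}\bar{\alpha}^{2}\simeq 1.2\cdot 10^{-3}$ and
$F_{3}\bar{\alpha}^{3}\simeq 2.4\cdot 10^{-4}$. Both exceed the error $10^{-4}$
estimated in \cite{review} for $1<\xi <16$.

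\section{The symmetric Green function and the initial time}
\label{green}

In \cite{ABP} the fakeon Green function is defined as the average of the
retarded and advanced ones. Here we examine what happens if it is convolved
with the source over the whole time axis. The retarded solution of the $v$
equation has $f=0$ in the past. The advanced one has $f=0$ in the future, and
coincides with the solution (\ref{f0}) selected by the algebraic rule
(\ref{rec}). By (\ref{bf}), the retarded integral diverges logarithmically, so
we switch the mixing $g$ on at some $\eta _{0}\gg 1$. The average then satisfies
$f(0)+f(\eta _{0})=0$. To the first order in $g$,
\begin{equation*}
f(0)=-\frac{i}{2}(Jb_{0}+\bar{A}\bar{b}_{0}),\qquad J=\int_{0}^{\eta _{0}}
\dd\eta \,gp\bar{q}.
\end{equation*}

Since $f(\eta _{0})=-f(0)$, the contributions of $f$ to the symplectic form are
the same at the two ends, and the map from $b(\eta _{0})$ to $b_{0}$ is
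canonical. The vacuum of the incoming physical field is the ground state of
$|b(\eta _{0})|^{2}$. Integrating (\ref{flux}), and dropping terms that vanish
for $\eta _{0}\rightarrow \infty $, we find
\begin{equation*}
|b(\eta _{0})|^{2}=|b_{0}|^{2}-4\re\left[ \left( M-\frac{AJ}{2}\right)
b_{0}^{2}\right] +\cO(\lambda ^{4}).
\end{equation*}
Formula (\ref{master}) therefore holds with $\Delta $ replaced by
\begin{equation}
\Delta _{\text{sym}}=\Delta -2\re(\ee^{-2i\theta }AJ).  \label{Dsym}
\end{equation}

At the lowest order $A=\pi \lambda _{k}/\cosh \pi \mu $. The finite part of $J$
can be read from the Mellin transform \cite{tables}
\begin{equation*}
\int_{0}^{\infty }\frac{\dd x}{x^{1+\epsilon }}\,\ee^{x}\sqrt{\frac{2x}{\pi }}
K_{i\mu }(x)=\frac{2^{\epsilon }\cosh \pi \mu }{\pi }\,\Gamma (\epsilon )
\left\vert \Gamma \left( \frac{1}{2}-\epsilon +i\mu \right) \right\vert ^{2},
\end{equation*}
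by replacing the pole $1/\epsilon $ with $\ln (i\eta _{0})$. We obtain
\begin{equation}
\frac{\Delta _{\text{sym}}}{\lambda _{k}^{2}}=F_{2}-\frac{2\pi }{\cosh \pi
\mu }\left[ \ln (2\eta _{0})-\gamma _{E}-2\re\psi \left( \frac{1}{2}+i\mu
\right) \right] +\cO(\alpha _{k}).  \label{Dsym0}
\end{equation}

By (\ref{KL}), $A$ carries the factor
$1/\cosh \pi \mu \simeq 2\ee^{-2\pi /\sqrt{\xi }}$ also at the next order. The
extra term of (\ref{Dsym}) is thus invisible in the expansion in powers of
$\xi $. The expansions of (\ref{PRfinal}) and (\ref{PTfinal}), to all orders in
$\xi $, are common to the two prescriptions.

At finite $\xi $, however, (\ref{Dsym0}) has no limit for
$\eta _{0}\rightarrow \infty $. If the mixing starts at a fixed time
$\tau _{0}$, the spectra depend on $\ln |k\tau _{0}|$ and are no longer
functions of $\alpha _{k}$ alone. Moreover, $f(0)\neq 0$, so free fakeon
oscillations survive after horizon exit. These are our reasons for adopting
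(\ref{f0}). It remains a choice, and it matters close to the bound
$m_{\chi }=m_{\phi }/4$, where $1/\cosh \pi \mu $ is of order one. We do not
resum the logarithms of $\eta _{0}$ here. Nor do we include the fakeon width, a
loop effect whose role is discussed in \cite{strumia}.

\section{Conclusions}
\label{concl}

The scalar and tensor fluctuations of $R+R^{2}+C^{2}$ inflation are described
exactly by the same Lagrangian for two oscillators. Once the outgoing fakeon
oscillations are removed, one canonical oscillator is left. Its subhorizon
energy is finite to all orders in the coupling and fixes the vacuum. The
spectra can then be computed without a nonlocal action and without expanding in
the mass ratio.

In this way we have completed the NNLL scalar spectrum and extended both
spectra to the N$^{3}$LL order, over the whole range
$m_{\chi }>m_{\phi }/4$. The fakeon exchange is encoded in the two functions
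(\ref{F2}) and (\ref{F3}). It lowers the scalar spectrum when the fakeon is
heavy, and raises it by about one part in a thousand when the mass approaches
its lower bound. The terms that are exponentially small for a heavy fakeon
depend on how the projection is extended beyond the $\xi $ expansion, and
formula (\ref{Dsym}) converts our results to the symmetric Green function with
a finite initial time.

\end{document}
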